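\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\torus}{\mathbb{T}^{d,n}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\pc}{p_{\mathrm{c}}}
\newcommand{\tv}[2]{\|#1-#2\|_\mathrm{TV}}
\newcommand{\tmix}{T_\mathrm{mix}}
\newcommand{\tmixRW}{T^{\mathrm{RW}}_{\mathrm{mix}}}

\begin{document}

\title{Random walks on dynamical percolation:\\ a short proof of the mixing time bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peres, Stauffer and Steif proved that random walk on subcritical dynamical percolation on the
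$d$-dimensional torus of side $n$, with edges refreshing at rate $\mu$, mixes in time of order
$n^2/\mu$. We give a short proof of their theorem. The upper bound comes from a three-step path (open
an edge, cross it, restore it) and Nash's inequality, applied in each environment separately. It needs
no regeneration times and no percolation estimates, and it holds for every $p\in(0,1)$. The lower bound
is a shortened form of the original argument.

\medskip\noindent
\emph{Keywords and phrases.} Dynamical percolation, random walk, mixing times, Nash inequality.
\newline
MSC 2020 \emph{subject classifications.} Primary 60K35, 60K37; secondary 60J27.
\end{abstract}

\section{Introduction}\label{sec:intro}

Random walk on dynamical percolation was introduced by Peres, Stauffer and Steif \cite{PSS15} as a model
of motion in a slowly changing network. Let $\torus=(\Z/n\Z)^d$ be the discrete torus, with edge set $E$.
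Fix $p\in(0,1)$ and, as in \cite{PSS15}, assume throughout that $0<\mu\le1$. Each edge is
\emph{refreshed} at the rings of its own Poisson clock of rate $\mu$: it is then declared open with
probability $p$ and closed otherwise, independently of everything else. The resulting process
$\eta_t\in\{0,1\}^E$, with $1$ standing for open, is the \emph{environment}. At rate $1$, a walker $X_t$
picks one of its $2d$ incident edges uniformly and crosses it if it is open. The \emph{full system}
\[
M_t:=(X_t,\eta_t)
\]
is a Markov chain. It is reversible with respect to $m:=u\times\pi_p$, where $u$ is the uniform measure
on $\torus$ and $\pi_p$ is the product measure of density $p$.

Write $\tmix$ for the mixing time of the full system from the worst initial state. For the walker alone,
start from $\delta_0\times\pi_p$ and put
\[
\tmixRW(\epsilon):=\inf\{t\ge0:\tv{\calL(X_t)}{u}\le\epsilon\},
\]
where $\calL$ denotes the law. Let $\pc=\pc(\Z^d)$ be the critical probability of bond percolation. Our
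purpose is to give a simple proof of the main result of \cite{PSS15}, Theorem 1.2 there, in the following
form.

\begin{theorem}\label{thm:main}
(i). For all $d\ge1$, $p\in(0,1)$, $n$ and $\mu$,
\[
\tmix\le\frac{1200\,d^2}{p}\cdot\frac{n^2}{\mu}.
\]
(ii). Given $d\ge1$, $p\in(0,\pc)$ and $\epsilon<1$, there are $c>0$ and $n_0$ such that, for all
$n\ge n_0$ and all $\mu$,
\[
\tmixRW(\epsilon)\ge\frac{c\,n^2}{\mu}.
\]
\end{theorem}

\begin{remarks}{\rm
1. In \cite{PSS15}, part (i) is proved for $p<\pc$ with an unspecified constant. The extension to all $p$
is due to Hermon and Sousi \cite{HS20}.\\
2. Apart from linear algebra, the only result we quote is the exponential decay of the cluster radius
in subcritical percolation. It is used in (ii) only.}
\end{remarks}

Each part follows quickly from one estimate. For (ii), this is a bound on the displacement, essentially
Theorem 1.4 of \cite{PSS15}. Let $Z_t\in(-n/2,n/2]$ be the first coordinate of $X_t$.

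\begin{proposition}\label{prop:msd}
Given $d\ge1$ and $p\in(0,\pc)$, there is $C_{\ref{prop:msd}}=C_{\ref{prop:msd}}(d,p)$ such that, for
all $n$, $\mu$ and $t$, the system started from $\delta_0\times\pi_p$ satisfies
$\bfE[Z_t^2]\le C_{\ref{prop:msd}}(1+\mu t)$.
\end{proposition}

For (i), it is an $L^2$ bound which requires only that the environment be stationary. The starting point
of the walker may depend on the environment in any way.

\begin{proposition}\label{prop:decay}
Let $M_0$ have any distribution under which $\eta_0$ has law $\pi_p$, and let $f_t$ be the density of
$M_t$ with respect to $m$. Then, for all $t>0$,
\[
\Var_m(f_t)\le\left(\frac{9d^2n^2}{2p\mu t}\right)^{d/2}.
\]
\end{proposition}

\medskip\noindent
{\bf Previous work.}\\
The proof of (i) in \cite{PSS15} enlarges the state space to record which edges the walker has seen. It
then uses subcritical percolation estimates to produce regeneration times, and couples two copies of the
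system in three stages. The simplest earlier proof known to us is that of Hermon and Sousi \cite{HS20},
whose theorem also covers general graphs and $L^\infty$ mixing. They compare Dirichlet forms to reduce
to $\mu=1$, and observe the walker at regeneration times to get an auxiliary chain. They compare this
chain with simple random walk, and transfer its spectral profile to the full system through hitting time
estimates. Peres, Sousi and Steif \cite{PSS18} use evolving sets and the isoperimetry of the torus to
bound quenched mixing and hitting times. Lelli and Stauffer \cite{LS22} prove the analogue of (i) for the
dynamical random cluster model with small $p$, by a multi-scale coupling.

Like \cite{HS20}, we compare the full system with simple random walk, but we do so directly, with no
intermediate chain. The tools are classical. Lemma \ref{lem:path} is an instance of the path comparison
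method of Diaconis and Saloff-Coste \cite{DS93}; rearranging the environment locally to let a particle
pass is also a familiar device for tracer diffusion \cite{Spohn}. Lemma \ref{lem:nash} and the
differential inequality drawn from it go back to Nash \cite{Nash}; see \cite{DS96} for finite chains. What
appears to be new is that the two can be combined one environment at a time, which makes regeneration
unnecessary.

The idea of our proof of (ii), confining the walker to a subcritical cluster for a time of order $1/\mu$
and then using reversibility, is from \cite{PSS15}. We only shorten it. One character of the torus
replaces their bi-Lipschitz embedding, and the spectral formula that underlies Ball's Markov type
inequality \cite{Ball} replaces that inequality.

\noindent
{\bf Organization.}\\
Section \ref{sec:background} fixes notation and recalls standard facts. Proposition \ref{prop:msd} and
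Theorem \ref{thm:main}(ii) are proved in Section \ref{sec:lower}. Proposition \ref{prop:decay} and
Theorem \ref{thm:main}(i) are proved in Section \ref{sec:upper}, which is independent of
Section \ref{sec:lower}. Section \ref{sec:question} raises a question.

\section{Background}\label{sec:background}

\noindent
{\bf The torus.}\\
We take $n\ge2$, the case $n=1$ being trivial, and write $N:=n^d$. There are $dN$ edges, one for each
vertex and each positive coordinate direction, and $e=xy$ means that $e$ has endpoints $x$ and $y$. (For
$n=2$ this gives pairs of parallel edges. If one prefers to merge them, the proof of (i) goes through with
its constant doubled.) Coordinates are represented in $(-n/2,n/2]$. With $\omega:=\exp(2\pi i/n)$ we have
$|\omega^z-1|=2|\sin(\pi z/n)|$, so
\begin{equation}\label{eq:chord}
\frac{4|z|}{n}\le|\omega^z-1|\le\frac{2\pi|z|}{n}\qquad\text{for integers }|z|\le n/2.
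\end{equation}

\noindent
{\bf Percolation.}\\
The following theorem is due to Menshikov \cite{Men}; see \cite{DT16} for a short proof. For $d=1$ it is
immediate, since the probability in question is at most $2q^r$.

\begin{theorem}\label{thm:exp}
For $d\ge1$ and $q\in(0,\pc)$ there is $c_{\ref{thm:exp}}=c_{\ref{thm:exp}}(d,q)>0$ such that, in bond
percolation on $\Z^d$ with parameter $q$ and for every integer $r\ge0$, the origin is joined to the
boundary of $[-r,r]^d$ by an open path with probability at most $2\exp(-c_{\ref{thm:exp}}r)$.
\end{theorem}

\noindent
{\bf Reversible Markov chains.}\\
The mixing time $\tmix$ is the least $t$ such that $\tv{\calL(M_t)}{m}\le1/4$ for every initial state.
Let $L$ be the generator of the full system. It is self-adjoint on $L^2(m)$, and its Dirichlet form is
\[
\calE(f):=-\langle f,Lf\rangle_m=\sum_{\{a,b\}}m(a)L(a,b)\big(f(a)-f(b)\big)^2,
\]
the sum being over unordered pairs of distinct states. The density $f_t$ of $M_t$ with respect to $m$
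solves $\partial_tf_t=Lf_t$. This and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{eq:L2}
\frac{d}{dt}\Var_m(f_t)=-2\calE(f_t)\qquad\text{and}\qquad
\tv{\calL(M_t)}{m}\le\tfrac12\sqrt{\Var_m(f_t)}.
\end{equation}
Let $\psi_j$ be an orthonormal basis of eigenfunctions of $-L$, with eigenvalues $\lambda_j\ge0$. If
$M_0$ has law $m$, then every complex function $\phi$ satisfies
\begin{equation}\label{eq:spectral}
\bfE|\phi(M_t)-\phi(M_0)|^2=2\langle\phi,\phi-e^{tL}\phi\rangle_m
=2\sum_j|\langle\phi,\psi_j\rangle_m|^2\,(1-e^{-\lambda_jt}).
\end{equation}

\section{Proof of the lower bound on the mixing time}\label{sec:lower}

In this section the system starts from $\delta_0\times\pi_p$ unless we say otherwise.

\begin{proof}[{\bf Proof of Proposition \ref{prop:msd}}]
Put $\beta:=(\pc-p)/2$, $q:=p+\beta<\pc$ and $s:=\beta/\mu$. We first treat time $s$. Call an edge
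\emph{available} if it is open at time $0$ or is refreshed during $[0,s]$. Edges are available
independently, each with probability at most $q$, and up to time $s$ the walker crosses only available
edges. Suppose that $|Z_s|>r$ for an integer $r\ge0$. Then $r+1\le n/2$, so the box $[-r,r]^d$ does not
wrap around the torus. The walker has left this box, so the box contains a path of available edges from
the origin to its boundary. By Theorem \ref{thm:exp},
\[
\bfE[Z_s^2]=\sum_{r\ge0}(2r+1)\,\bfP(|Z_s|>r)\le\sum_{r\ge0}2(2r+1)\exp(-c_{\ref{thm:exp}}r)=:K,
\]
and $K<\infty$ depends only on $d$ and $p$.

Now let $\Delta(t):=\bfE|\omega^{Z_t}-1|^2$. By translation invariance, $\Delta(t)$ equals the left side
of \eqref{eq:spectral} for $\phi(x,\eta):=\omega^{x_1}$ and a stationary start. Hence $\Delta$ is
nondecreasing and concave with $\Delta(0)=0$, and so $\Delta(t)\le(1+t/s)\Delta(s)$ for all $t$. Using
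both sides of \eqref{eq:chord},
\[
\bfE[Z_t^2]\le\frac{n^2}{16}\,\Delta(t)\le\frac{n^2}{16}\Big(1+\frac ts\Big)\Delta(s)
\le\frac{\pi^2K}{4}\Big(1+\frac{\mu t}{\beta}\Big).
\]
As $\beta<1$, we may take $C_{\ref{prop:msd}}:=\pi^2K/(4\beta)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}(ii)}]
Let $\delta:=(1-\epsilon)/4$ and $S:=\{x\in\torus:|x_1|\le\delta n\}$, so that $u(S)\le2\delta+1/n$. Put
$c:=\delta^3/C_{\ref{prop:msd}}$. For every $t\le cn^2/\mu$, Proposition \ref{prop:msd} and Markov's
inequality give $\bfP(X_t\notin S)\le C_{\ref{prop:msd}}/(\delta n)^2+\delta$. Therefore
\[
\tv{\calL(X_t)}{u}\ge\bfP(X_t\in S)-u(S)\ge1-3\delta-\frac1n-\frac{C_{\ref{prop:msd}}}{(\delta n)^2}.
\]
The right side exceeds $1-4\delta=\epsilon$ once $n\ge n_0(d,p,\epsilon)$.
\end{proof}

\section{Proof of the upper bound on the mixing time}\label{sec:upper}

\subsection{Sketch of proof}

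The full system can imitate a step across any edge, open or not, by opening the edge, moving the walker
and restoring the edge. Its Dirichlet form therefore dominates a multiple of $p\mu$ times that of simple
random walk. When the environment is stationary, $f_t(\cdot,\eta)$ is a probability density on the torus
for \emph{every} $\eta$. This is exactly the $L^1$ bound needed for Nash's inequality, which then gives
Proposition \ref{prop:decay}. An arbitrary initial environment becomes stationary once every edge has been
refreshed, and this takes time of order only $(\log n)/\mu$.

\subsection{Two inequalities}

For $g:\torus\to\mathbb{R}$, let
\[
D(g):=\frac1N\sum_{e=xy}\big(g(x)-g(y)\big)^2,
\]
where each edge of the torus is counted once. We write $\bfE_p$ for the average over $\eta$ with respect
to $\pi_p$, and $\eta^e$ for the configuration $\eta$ with the edge $e$ set to open.

\begin{lemma}\label{lem:path}
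For every $f:\torus\times\{0,1\}^E\to\mathbb{R}$,
\[
\bfE_p\big[D(f(\cdot,\eta))\big]\le\frac{4d}{p\mu}\,\calE(f).
\]
\end{lemma}

\begin{proof}
The walker crosses an open edge at rate $1/(2d)$, and a closed edge opens at rate $p\mu$. Since
$\bfE_p[\eta(e)G(\eta)]=p\,\bfE_p[G(\eta^e)]$ for any function $G$, the Dirichlet form is
\begin{equation}\label{eq:dirichlet}
\calE(f)=\frac pN\sum_{e=xy}\bfE_p\bigg[\frac{\big(f(x,\eta^e)-f(y,\eta^e)\big)^2}{2d}
+\mu\sum_{z\in\torus}\big(f(z,\eta)-f(z,\eta^e)\big)^2\bigg].
\end{equation}
(The inner sum vanishes when $e$ is open in $\eta$, so each pair of states is counted once.) For $e=xy$,
follow the path
\[
(x,\eta)\ \to\ (x,\eta^e)\ \to\ (y,\eta^e)\ \to\ (y,\eta),
\]
and let $a_1,a_2,a_3$ be the three increments of $f$ along it. By the Cauchy--Schwarz inequality,
\[
\big(f(x,\eta)-f(y,\eta)\big)^2=(a_1+a_2+a_3)^2
\le\Big(\frac2\mu+2d\Big)\Big(\mu a_1^2+\frac{a_2^2}{2d}+\mu a_3^2\Big).
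\]
The first factor is at most $4d/\mu$. The second is at most the expression in square brackets in
\eqref{eq:dirichlet}, as one sees by keeping only $z=x$ and $z=y$. Average over $\eta$, sum over $e$ and
divide by $N$.
\end{proof}

The second lemma is a form of Nash's inequality.

\begin{lemma}\label{lem:nash}
If $g:\torus\to[0,\infty)$ has mean $1$ under $u$, then for every real $R>0$,
\[
\Var_u(g)\le(3R)^d+\frac{n^2}{16R^2}\,D(g).
\]
\end{lemma}

\begin{proof}
For $k\in\Z^d\cap(-n/2,n/2]^d$, let $\hat g(k):=N^{-1}\sum_xg(x)\omega^{-k\cdot x}$. The assumptions on
$g$ give $|\hat g(k)|\le1$. By Parseval's identity and \eqref{eq:chord},
$\Var_u(g)=\sum_{k\ne0}|\hat g(k)|^2$ and
\[
D(g)=\sum_k|\hat g(k)|^2\sum_{j=1}^d|\omega^{k_j}-1|^2\ge\frac{16}{n^2}\sum_k\|k\|_\infty^2\,|\hat g(k)|^2.
\]
Thus the frequencies with $\|k\|_\infty>R$ contribute at most $n^2D(g)/(16R^2)$ to the variance. Each
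other nonzero frequency contributes at most $1$. There are none of these if $R<1$, and at most
$(2R+1)^d\le(3R)^d$ if $R\ge1$.
\end{proof}

\subsection{Details of the proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:decay}}]
The environment is a Markov chain in its own right, so $\eta_t$ has law $\pi_p$ for all $t$. In terms of
$f_t$, this says that
\[
\frac1N\sum_xf_t(x,\eta)=\frac{\bfP(\eta_t=\eta)}{\pi_p(\eta)}=1\qquad\text{for every }\eta.
\]
Hence $V(t):=\Var_m(f_t)$ equals $\bfE_p[\Var_u(f_t(\cdot,\eta))]$, and Lemma \ref{lem:nash} applies to
each $f_t(\cdot,\eta)$. Averaging it over $\eta$, and then using Lemma \ref{lem:path} and \eqref{eq:L2},
we get for every $R>0$
\[
V(t)\le(3R)^d+\frac{n^2}{16R^2}\cdot\frac{4d}{p\mu}\,\calE(f_t)=(3R)^d-\frac{dn^2}{8R^2p\mu}\,V'(t).
\]
Since $V$ is nonincreasing, we need only consider times at which it is positive. At such a time, choose
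$R$ with $(3R)^d=V(t)/2$. Then $R^2\ge V(t)^{2/d}/36$, and so
\[
-V'(t)\ge\frac{4R^2p\mu}{dn^2}\,V(t)\ge\frac{p\mu}{9dn^2}\,V(t)^{1+2/d}.
\]
Equivalently, $(V^{-2/d})'\ge2p\mu/(9d^2n^2)$. Integrating over $[0,t]$ proves the proposition.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}(i)}]
Start from any state, and put
\[
s:=\frac{\log(8dN)}{\mu},\qquad t:=\frac{1152\,d^2n^2}{p\mu}.
\]
Let $A$ be the event that every edge is refreshed during $[0,s]$. Then
$\bfP(A^c)\le dNe^{-\mu s}=1/8$. Conditionally on $A$, the configuration $\eta_s$ has law $\pi_p$,
because the outcomes of the refreshes are independent of their times. Since $A$ is determined by the clocks
up to time $s$, the Markov property lets us apply Proposition \ref{prop:decay} from time $s$ on,
conditionally on $A$. Our choice of $t$ makes the bound there equal to $256^{-d/2}\le1/16$. By
\eqref{eq:L2},
\[
\tv{\calL(M_{s+t})}{m}\le\bfP(A^c)+\tv{\calL(M_{s+t}\mid A)}{m}\le\frac18+\frac18=\frac14.
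\]
Finally $\log(8dN)\le3dn^2$, so $\tmix\le s+t\le1200\,d^2n^2/(p\mu)$.
\end{proof}

\begin{remark}{\rm
Independence of the edges is not essential. Let the environment be any Markov chain that changes one edge
at a time and is reversible for a positive measure $\nu$. Suppose that closed edges open at rate at least
$p\mu$ and open edges close at rate at most $(1-p)\mu$. For $\eta(e)=0$, detailed balance gives
$\nu(\eta^e)\ge p\,(\nu(\eta)+\nu(\eta^e))$. Hence \eqref{eq:dirichlet} holds with ``$\ge$'' when $\nu$
replaces $\pi_p$, and Lemma \ref{lem:path} and Proposition \ref{prop:decay} follow as before. Let $s$ be
the time at which the environment alone is within $1/8$ of $\nu$ from every initial state. Coupling
$\eta_s$ with a sample from $\nu$, instead of conditioning on $A$, gives
$\tmix\le s+1152\,d^2n^2/(p\mu)$. The dynamical random cluster model of \cite{LS22} with $\mu\le1$
satisfies these rate bounds, with $p$ the smaller of its two update probabilities. So the full system
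there mixes in time $O(n^2/\mu)$ whenever the environment alone does.
}\end{remark}

\section{Open questions}\label{sec:question}

For $p>\pc$, the order $n^2+1/\mu$ was predicted in \cite{PSS15} for the walker; see \cite{PSS20} for
results in this direction. Lemma \ref{lem:path} cannot give such a bound. Indeed, taking $f$ to be the
indicator that the walker's vertex is isolated shows that its factor $1/\mu$ is needed for every
$p\in(0,1)$. Is there a large-scale version of the lemma, using long open paths in place of single edges,
that yields the supercritical order by the argument of Section \ref{sec:upper}?

\begin{thebibliography}{99}

\bibitem{Ball}
K.~Ball. Markov chains, Riesz transforms and Lipschitz maps.
\emph{Geom. Funct. Anal.} 2 (1992), 137--172.

\bibitem{DS93}
P.~Diaconis and L.~Saloff-Coste. Comparison theorems for reversible Markov chains.
\emph{Ann. Appl. Probab.} 3 (1993), 696--730.

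\bibitem{DS96}
P.~Diaconis and L.~Saloff-Coste. Nash inequalities for finite Markov chains.
\emph{J. Theoret. Probab.} 9 (1996), 459--510.

\bibitem{DT16}
H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli
percolation on $\Z^d$. \emph{Enseign. Math.} 62 (2016), 199--206.

\bibitem{HS20}
J.~Hermon and P.~Sousi. A comparison principle for random walk on dynamical percolation.
\emph{Ann. Probab.} 48 (2020), 2952--2987.

\bibitem{LS22}
A.~Lelli and A.~Stauffer. Mixing time of random walk on dynamical random cluster. arXiv:2209.03227.

\bibitem{Men}
M.~V.~Menshikov. Coincidence of critical points in percolation problems.
\emph{Dokl. Akad. Nauk SSSR} 288 (1986), 1308--1311.

\bibitem{Nash}
J.~Nash. Continuity of solutions of parabolic and elliptic equations.
\emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{PSS18}
Y.~Peres, P.~Sousi and J.~E.~Steif. Quenched exit times for random walk on dynamical percolation.
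\emph{Markov Process. Related Fields} 24 (2018), 715--731.

\bibitem{PSS20}
Y.~Peres, P.~Sousi and J.~E.~Steif. Mixing time for random walk on supercritical dynamical percolation.
\emph{Probab. Theory Related Fields} 176 (2020), 809--849.

\bibitem{PSS15}
Y.~Peres, A.~Stauffer and J.~E.~Steif. Random walks on dynamical percolation: mixing times, mean squared
displacement and hitting times. \emph{Probab. Theory Related Fields} 162 (2015), 487--530.
arXiv:1308.6193.

\bibitem{Spohn}
H.~Spohn. Tracer diffusion in lattice gases. \emph{J. Statist. Phys.} 59 (1990), 1227--1239.

\end{thebibliography}

\end{document}
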